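\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ordo}{\mathcal O}
\newcommand{\Os}{\mathcal O^*}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\toind}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\toinp}{\stackrel{\mathrm p}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the multigraph limit theorems\\
for the edge reconnecting model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the edge reconnecting model, one end of a random edge of a multigraph on
$n$ vertices is repeatedly moved according to linear preferential attachment.
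R\'ath found the dense multigraph limits of this chain after order $n^2$ and
order $n^3$ steps. We give a short, elementary proof of both of his theorems.
We compute the effect of one step of the chain on two explicit Laplace
transforms. The errors are small uniformly over all multigraphs, so they can
simply be added up. The proof needs no moment bounds along the trajectory, no
coupling and no diffusion theory. It also replaces the exponential moment
condition on the initial multigraphs by convergence of their edge densities
to that of the limit.
\end{abstract}

\section{Introduction}

The \emph{edge reconnecting model} of R\'ath \cite{Rath} is a Markov chain
$\bX_n(T)$, $T=0,1,\dots$, on multigraphs with $n$ vertices and $m$ edges.
A step detaches one of the $2m$ edge ends, chosen uniformly, and attaches it
to a vertex drawn with probability proportional to its degree plus a constant
$\kappa>0$.

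We study the dense case $2m\approx\rho n^2$. A large multigraph is then
described by the law of the multigraph spanned by a few random vertices. This
is the viewpoint of the graph limit theory of Lov\'asz and Szegedy \cite{LS}.
Its extension to multigraphs is due to Kolossv\'ary and R\'ath \cite{KR}, and
the limit objects are called \emph{multigraphons}.

Suppose that the initial multigraphs converge to a multigraphon $W$ and
satisfy an exponential moment condition. The two main theorems of \cite{Rath}
say that, for $t>0$,
\begin{equation}\label{intro}
 \bX_n\big(\lfloor t\rho n^2/2\rfloor\big)\toinp W_t
 \qquad\text{and}\qquad
 \bX_n\big(\lfloor t\rho n^3\rfloor\big)\toinp \hat W_t
\end{equation}
with explicit multigraphons $W_t$ and $\hat W_t$. On the first timescale the
rescaled degrees are frozen and the edge multiplicities behave as
M/M/$\infty$ queues. On the second the rescaled degrees follow
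Cox--Ingersoll--Ross (C.I.R.) diffusions, and given the degrees the
multiplicities are Poisson.

The proof in \cite{Rath} begins with three a priori estimates: a maximal
inequality for the degrees, a bound on their increments, and moment bounds
for the multiplicities. These control the errors in a step-by-step coupling
with queues. They are also used to check the hypotheses of a diffusion
approximation theorem of Isp\'any and Pap \cite{IP}.

\medskip

We prove \eqref{intro} without any of these steps. Beyond basic probability
we use only the continuity theorem for Laplace transforms. In place of the
exponential moment condition we assume only its consequence
$2m/n^2\to\rho(W)$, where $\rho(W)$ is the edge density of $W$.

The method is to write down the Laplace transform of the claimed limit and
check that one step of the chain advances its time parameter, up to a small
error. Two observations make the error uniform over the whole state space,
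which is why a priori estimates are not needed.
\begin{itemize}
\item Large multiplicities do no harm. We write their generating function as
a product over individual edges. The sums over edges that arise in the
computation are then probabilities of events, so they are at most $1$. Loops
need no separate treatment.
\item Large degrees do no harm. The remaining errors are polynomial in the
rescaled degrees $z$ of the observed vertices, and the Laplace transform
contains a factor $e^{-u\cdot z}$ which absorbs every polynomial.
\end{itemize}

The general technique is classical. Adding up one-step errors in the supremum
norm goes back to Trotter \cite{Trotter}; see also \cite[Chapter 1]{EK}. The
use of Laplace transforms and a Riccati equation for branching diffusions
comes from Feller \cite{Feller} and, with immigration, from Kawazu and
Watanabe \cite{KW}. As in \cite{Rath}, we pass from graph limits to
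exchangeable arrays, following Diaconis and Janson \cite{DJ}. The two lemmas
needed for this are variants of lemmas of R\'ath and Szak\'acs \cite{RS}, and
we prove them in full. We also take from \cite{Rath} the idea of cutting a
time interval of length of order $n^3$ into a long part for the degrees and a
short final part for the edges. Our contribution is the uniform estimate of
Lemma~\ref{lem_fast} and the resulting proof.

We mention some related work. The stationary state of the model is treated in
\cite{RS}. Evans and Plato \cite{EP} use generating functions to find the
exact law of a single degree in a bipartite rewiring model with the same
degree dynamics. R\"ollin and Zhang \cite{RZ} prove process-level limit
theorems for dynamics on the configuration model in which edges are also
added and deleted. We know of no earlier proof of \eqref{intro} other than
that of \cite{Rath}.

\medskip

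The paper has the following structure.

Section~\ref{sec_not} contains the definitions and the statements of the two
theorems.

Section~\ref{sec_ex} reduces them to the convergence of Laplace transforms.

Section~\ref{sec_bounds} shows how one-step errors add up.

Sections~\ref{sec_fast} and~\ref{sec_slow} treat the timescales $n^2$ and
$n^3$, respectively.

\section{Notation, definitions and theorems}\label{sec_not}

Write $[n]=\{1,\dots,n\}$, $\N_0=\{0,1,\dots\}$ and $\R_+=[0,\infty)$. We
identify a multigraph on $[n]$ with its adjacency matrix, in which a loop
contributes $2$ to the diagonal. Thus the set $\A_n$ of these multigraphs
consists of the symmetric $n\times n$ matrices over $\N_0$ with even
diagonal. Let $\A_n^m$ be the subset with $m$ edges. For $B\in\A_n$, the
degree of $i$ and the number of edges joining $i$ and $j$ are
\[
 d(B,i)=\sum_{j=1}^nB(i,j),\qquad B^*(i,j)=\frac{B(i,j)}{1+\ind[i=j]}.
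\]

\subsection{The edge reconnecting model}

Fix $\kappa\in(0,\infty)$. For $B\in\A_n^m$ put
\[
 a_i=\frac{d(B,i)}{2m},\qquad b_i=\frac{d(B,i)+\kappa}{2m+n\kappa}.
\]
To make a step from $B$, pick one of the $m$ edges uniformly, call it $\eta$,
and name its ends $v,w$ in random order. Each of $v$ and $w$ has law $(a_i)$.
Independently of $(\eta,v,w)$, pick a vertex $v'$ with law $(b_i)$. Then
replace $\eta=\{v,w\}$ by $\eta'=\{v',w\}$.

We write $\E_B$ for expectation over this step and $P$ for the transition
operator, which acts on functions on $\A_n^m$. The state after $T$ steps is
$\bX_n(T)=(X_n(T,i,j))_{i,j\in[n]}$.

\subsection{Multigraphons and $W$-random multigraphs}

A \emph{multigraphon} is a measurable family of probability distributions
$W(x,y,\cdot)$ on $\N_0$, symmetric in $x,y\in[0,1]$, such that
$W(x,x,\cdot)$ is supported on the even integers. Let $U_1,U_2,\dots$ be
i.i.d.\ uniform on $[0,1]$. Given these, let $X_W(i,j)=X_W(j,i)$, $i\le j$,
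be independent with laws $W(U_i,U_j,\cdot)$. The \emph{$W$-random multigraph}
on $[k]$ is $\bX_W^{[k]}=(X_W(i,j))_{i,j\in[k]}$.

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ uniform on $[n]$. For $A\in\A_k$ and
$B\in\A_n$ set
\[
 t_=(A,B)=\Prob\big((B(\xi_i,\xi_j))_{i,j\in[k]}=A\big),\qquad
 t_=(A,W)=\Prob\big(\bX_W^{[k]}=A\big).
\]
We write $B_n\to W$ if $t_=(A,B_n)\to t_=(A,W)$ for all $k$ and $A\in\A_k$.
For random multigraphs, $\bX_n\toinp W$ means that each of these limits holds
in probability. The average degree and the edge density of $W$ are
\[
 D(W,x)=\int_0^1\sum_{l\ge0}l\,W(x,y,l)\dd y,\qquad
 \rho(W)=\int_0^1D(W,x)\dd x=\E X_W(1,2).
\]

\subsection{Auxiliary distributions and their transforms}

Let $\mathbf p(\cdot,\mu)$ be the Poisson distribution with mean $\mu$. Let
$\mathbf q(t,h,\cdot,\mu)$ be the convolution of the binomial distribution
with parameters $h,e^{-t}$ and the Poisson distribution with mean
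$(1-e^{-t})\mu$. Then
\begin{align}
 \sum_{l\ge0}\mathbf p(l,\mu)(1-\theta)^l&=e^{-\theta\mu},\label{gf_p}\\
 \sum_{l\ge0}\mathbf q(t,h,l,\mu)(1-\theta)^l
 &=(1-e^{-t}\theta)^h\,e^{-(1-e^{-t})\theta\mu}.\label{gf_q}
\end{align}

Let $\mathbf g(\cdot,a,\beta)$ be the gamma density with shape $a$ and rate
$\beta$. For $\alpha,t>0$ and $z\ge0$ put $\tau=\alpha/(e^{\alpha t}-1)$ and
\[
 f_\alpha(t,z,y)=\sum_{i\ge0}\mathbf p(i,z\tau)\,
 \mathbf g(y,\kappa+i,\tau+\alpha).
\]
The $i$th gamma density has Laplace transform $c^{-\kappa-i}$ at $u$, where
$c=1+u/(\tau+\alpha)$. By \eqref{gf_p} and
$\tau/(\tau+\alpha)=e^{-\alpha t}$, the Laplace transform of
$f_\alpha(t,z,\cdot)$ at $u$ is therefore
\begin{equation}\label{psi}
 \psi_\alpha(t,z,u):=c^{-\kappa}
 \exp\Big(-\frac{ue^{-\alpha t}}{c}\,z\Big),
 \qquad c=1+\frac{u(1-e^{-\alpha t})}{\alpha}.
\end{equation}
This formula also makes sense at $t=0$, where it gives $e^{-uz}$.

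The kernels $\mathbf q$ and $f_\alpha$ are those of the M/M/$\infty$ queue
and the C.I.R.\ process, but we use nothing about them beyond the formulas
above.

\subsection{Statements of Theorem \ref{thm_fast} and Theorem \ref{thm_slow}}

From now on $\bX_n(0)=B_n\in\A_n^m$ with $m=m(n)$, and we assume that
\begin{equation}\label{hyp}
 B_n\to W,\qquad
 \rho_n:=\frac{2m}{n^2}\to\rho:=\rho(W)\in(0,\infty).
\end{equation}

\begin{theorem}\label{thm_fast}
Assume \eqref{hyp}. For every $t\ge0$ we have
$\bX_n(\lfloor t\rho n^2/2\rfloor)\toinp W_t$, where $W_t$ is the
multigraphon given by
\begin{align*}
 W_t(x,y,l)&=\sum_{h\ge0}W(x,y,h)\,
 \mathbf q\Big(t,h,l,\frac{D(W,x)D(W,y)}{\rho}\Big),\qquad x\ne y,\\
 W_t(x,x,2l)&=\sum_{h\ge0}W(x,x,2h)\,
 \mathbf q\Big(t,h,l,\frac{D(W,x)^2}{2\rho}\Big).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm_slow}
Assume \eqref{hyp}. For every $t>0$ we have
$\bX_n(\lfloor t\rho n^3\rfloor)\toinp\hat W_t$, where $\hat W_t$ is the
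multigraphon given by
\begin{align*}
 \hat W_t(x,y,l)&=\mathbf p\Big(l,\frac{F_t^{-1}(x)F_t^{-1}(y)}{\rho}\Big),
 \qquad x\ne y,\\
 \hat W_t(x,x,2l)&=\mathbf p\Big(l,\frac{F_t^{-1}(x)^2}{2\rho}\Big),
\end{align*}
and $F_t$ is the distribution function on $\R_+$ with density
$y\mapsto\int_0^1f_{\kappa/\rho}(t,D(W,x),y)\dd x$.
\end{theorem}

On the null set of $x$ where $D(W,x)$ or $F_t^{-1}(x)$ is infinite, we
replace that value by $0$.

These statements contain Theorems 1 and 2 of \cite{Rath}. There the
assumptions are $B_n\to W$ and, for some $\lambda>0$ and $C<\infty$ and all
$n$,
\[
 \binom n2^{-1}\sum_{i<j}e^{\lambda B_n(i,j)}\le C,\qquad
 \frac1n\sum_ie^{\lambda B_n(i,i)}\le C.
\]
(Positivity of $\rho(W)$ is implicit, since the limit formulas divide by it.)
These bounds give $\E e^{\lambda B_n(\xi_1,\xi_2)}\le C$, so the variables
$B_n(\xi_1,\xi_2)$ are uniformly integrable. They converge in distribution to
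$X_W(1,2)$. Hence their means $\rho_n$ converge to $\rho(W)<\infty$, and
\eqref{hyp} holds.

\section{Vertex exchangeable samples}\label{sec_ex}

In this section we reduce both theorems to statements about $k$ random
vertices, and we identify the limit of such a sample at time $0$. The two
lemmas correspond to \cite[Lemmas 3.1 and 3.2]{RS}. The second moment
argument in the first goes back to \cite{LS}.

Take the $\xi_i$ independent of the chain and put
\[
 Y_n(T,i,j)=X_n(T,\xi_i,\xi_j),\qquad D_n(T,i)=\tfrac1n\,d(\bX_n(T),\xi_i).
\]
With $\bY_n^{[k]}(T)=(Y_n(T,i,j))_{i,j\in[k]}$, the \emph{sample} of size $k$
at time $T$ is
\[
 \bS_n(T)=\Big(\bY_n^{[k]}(T),\,(D_n(T,i))_{i\in[k]}\Big)
 \in\A_k\times\R_+^k.
\]
For $u\in(0,\infty)^k$ and a symmetric matrix $\theta\in(0,1)^{k\times k}$,
define
\begin{equation}\label{Phi}
 \Phi(A,z)=e^{-u\cdot z}\prod_{i\le j\le k}(1-\theta_{ij})^{A^*(i,j)},
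 \qquad(A,z)\in\A_k\times\R_+^k.
\end{equation}

\begin{lemma}\label{lem_reduce}
Let $V$ be a multigraphon and let $T_n\in\N_0$. Suppose that for each $k$
there is a random vector $Z\in\R_+^k$, defined jointly with $\bX_V^{[k]}$,
such that $\E\Phi(\bS_n(T_n))\to\E\Phi(\bX_V^{[k]},Z)$ for all $u$ and
$\theta$. Then $\bX_n(T_n)\toinp V$.
\end{lemma}

\begin{proof}
The continuity theorem \cite[Theorem 5.3]{Kallenberg} says that probability
laws on $\R_+^d$ converge weakly to a given probability law if their Laplace
transforms $L_n$ converge pointwise to its transform. Convergence on
$(0,\infty)^d$ is enough, since $0\le L_n(x)-L_n(x+y)\le1-L_n(y)$ and we may
take $y\in(0,\infty)^d$ arbitrarily small. Applying this to the vector
$((A^*(i,j))_{i\le j},z)$ gives $\bY_n^{[k]}(T_n)\toind\bX_V^{[k]}$ for
every $k$.

Let $A\in\A_k$. The mean of $t_=(A,\bX_n(T_n))$ is
$\Prob(\bY_n^{[k]}(T_n)=A)$, which tends to $t_=(A,V)$. Its second moment is
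the probability that both diagonal $k\times k$ blocks of $\bY_n^{[2k]}(T_n)$
equal $A$. This tends to $t_=(A,V)^2$, because the corresponding blocks of
$\bX_V^{[2k]}$ are independent. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem_initial}
For every $k$ we have
$\bS_n(0)\toind\big(\bX_W^{[k]},(D(W,U_i))_{i\in[k]}\big)$.
\end{lemma}

\begin{proof}
Omit the time $0$ from the notation. Put $Y_\infty=X_W$,
$D_\infty(i)=D(W,U_i)$ and $\rho_\infty=\rho$, and call the claimed limit
$\bS_\infty$. Let $n\le\infty$ and $i\in[k]$. Given $\xi_i$ (or $U_i$, if
$n=\infty$), the variables $Y_n(i,j)$, $j>k$, are i.i.d.\ with mean $D_n(i)$.
For a positive integer $L$, estimate this mean by
\[
 D_n^L(i)=L^{-4}\sum_{j=k+1}^{k+L^4}\min\{Y_n(i,j),L\}.
\]
The conditional variance of $D_n^L(i)$ is at most $L^{-2}$, and its
conditional mean is at most $D_n(i)$. Hence
\[
 \E|D_n^L(i)-D_n(i)|\le
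 \delta_n^L:=L^{-1}+\rho_n-\E\min\{Y_n(1,2),L\}.
\]
By \eqref{hyp}, $\delta_n^L\to\delta_\infty^L$ as $n\to\infty$, and
$\delta_\infty^L\to0$ as $L\to\infty$.

The pair $(\bY_n^{[k]},(D_n^L(i))_{i\in[k]})$ is a fixed function of
$\bY_n^{[k+L^4]}$. Since $B_n\to W$, it converges in distribution to the
corresponding pair for $n=\infty$. So every bounded function $\varphi$ that
is $1$-Lipschitz in $z$ satisfies
$\limsup_n|\E\varphi(\bS_n)-\E\varphi(\bS_\infty)|\le2k\delta_\infty^L$.
Now let $L\to\infty$.
\end{proof}

\section{Bounds on the accumulated error}\label{sec_bounds}

In this section we pass from one step of the chain to many. Fix $k$ and let
$n\ge k$. We regard a function of $(A,z)\in\A_k\times\R_+^k$ as a function of
$B\in\A_n^m$ by substituting
\[
 A=(B(i,j))_{i,j\in[k]},\qquad z_i=d(B,i)/n\quad(i\in[k]).
\]

\begin{lemma}\label{lem_sum}
Let $h>0$ and $T\in\N_0$. Let $G_s:\A_k\times\R_+^k\to[0,1]$, $s\ge0$, be
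smooth in $s$. Suppose that for all $s\in[0,Th]$, everywhere on $\A_n^m$,
\[
 |PG_s-G_s-h\,\partial_sG_s|\le\varepsilon,\qquad
 h^2|\partial_s^2G_s|\le\varepsilon.
\]
Then for every $T_0\in\N_0$,
\[
 \big|\E G_0(\bS_n(T_0+T))-\E G_{Th}(\bS_n(T_0))\big|
 \le2T\varepsilon+k^2/n.
\]
\end{lemma}

\begin{proof}
Taylor's formula gives $|PG_{jh}-G_{(j+1)h}|\le2\varepsilon$ for $0\le j<T$.
As $P$ is a contraction in the supremum norm,
\[
 |P^TG_0-G_{Th}|
 =\Big|\sum_{j=0}^{T-1}P^{T-1-j}\big(PG_{jh}-G_{(j+1)h}\big)\Big|
 \le2T\varepsilon.
\]
The dynamics commutes with relabelling the vertices, so this also holds with
any $k$ distinct vertices in the role of $1,\dots,k$. Condition on
$\bX_n(T_0)$ and on $\xi_1,\dots,\xi_k$. The latter are distinct except with
probability at most $k^2/n$.
\end{proof}

To check the hypotheses we use the following notation. Let
$|z|=\sum_i|z_i|$. A quantity is $\Ordo(n^{-j})$ if its absolute value is at
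most $Cn^{-j}$ for all large $n$, and it is $\Os(n^{-j})$ if the same holds
with $C(1+|z|)^Cn^{-j}$. The constants may depend on
$k,\kappa,\rho,u,\theta,t$. The bounds are uniform in $B\in\A_n^m$, in the
outcome of the step, and in $s$ over the range considered. Thus, for fixed
$\gamma>0$,
\begin{equation}\label{absorb}
 e^{-\gamma|z|}\,\Os(n^{-j})=\Ordo(n^{-j}).
\end{equation}
With $\alpha_n=\kappa/\rho_n$, the definitions give, for $i\in[k]$,
\begin{equation}\label{ab}
 a_i=\frac{nz_i}{2m},\qquad
 b_i-a_i=\frac{\kappa-\alpha_nz_i}{2m+n\kappa}
 =\frac{\kappa-\alpha_nz_i}{2m}+\Os(n^{-3}).
\end{equation}
In particular $a_i$ and $b_i$ are $\Os(n^{-1})$, and $b_i-a_i=\Os(n^{-2})$.

\section{Proof of Theorem \ref{thm_fast}}\label{sec_fast}

In this section we prove the main estimate and deduce Theorem~\ref{thm_fast}.
Fix $k,u,\theta$ as in \eqref{Phi}. For $r>0$ and $s\ge0$ put
\begin{gather*}
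 Q_r(z)=\frac1{2r}\sum_{i,j\in[k]}\theta_{ij}z_iz_j
 =\sum_{i\le j\le k}\theta_{ij}\frac{z_iz_j}{r(1+\ind[i=j])},\\
 H_s(A)=\prod_{i\le j\le k}(1-e^{-s}\theta_{ij})^{A^*(i,j)},\\
 \Phi_{s,r}(A,z)=\exp\big(-u\cdot z-(1-e^{-s})Q_r(z)\big)\,H_s(A).
\end{gather*}
This definition is modelled on \eqref{gf_q}. Note that $\Phi_{0,r}=\Phi$.

\begin{lemma}\label{lem_fast}
There is a constant $C$ such that, for all large $n$ and all $T_0,T\in\N_0$,
\[
 \big|\E\Phi(\bS_n(T_0+T))-\E\Phi_{T/m,\rho_n}(\bS_n(T_0))\big|
 \le\frac{CT}{n^3}+\frac{k^2}{n}.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem_sum} to $G_s=\Phi_{s,\rho_n}$ with $h=1/m$. Fix
$s\ge0$ and $B\in\A_n^m$. Write $Q=Q_{\rho_n}$ and $G_s=gH$, where $H=H_s$
and $g$ is the exponential factor. Let $\Delta$ denote the change during one
step of the chain.

\medskip\noindent\emph{The factor $H$.}
Extend $\theta$ by zero outside $[k]^2$. For an edge $\zeta$ with ends $i,j$
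put $p_\zeta=e^{-s}\theta_{ij}$. Then $H=\prod_\zeta(1-p_\zeta)$, where
$\zeta$ runs over the $m$ edges of $B$. Let $H^\zeta$ be this product with
the factor of $\zeta$ left out. Mark each edge $\zeta$ independently with
probability $p_\zeta$, and let $\pi_l$ be the probability that exactly $l$
edges are marked. Since $\partial_sp_\zeta=-p_\zeta$,
\begin{equation}\label{marks}
 \partial_sH=\sum_\zeta p_\zeta H^\zeta=\pi_1\in[0,1],\qquad
 \partial_s^2H=2\pi_2-\pi_1\in[-1,2].
\end{equation}
The step replaces $\eta$ by $\eta'$, and $H^\eta=H+p_\eta H^\eta$. Hence
\begin{equation}\label{deltaH}
 \Delta H=(p_\eta-p_{\eta'})H^\eta
 =p_\eta H^\eta-p_{\eta'}H-p_{\eta'}p_\eta H^\eta.
\end{equation}
We average the three terms in turn. As $\eta$ is uniform,
\[
 \E_B(p_\eta H^\eta)=\frac{\partial_sH}{m}\le\frac1m.
\]
The ends $w,v'$ of $\eta'$ are independent, so by \eqref{ab},
\[
 \E_B\,p_{\eta'}=e^{-s}\sum_{i,j\in[k]}\theta_{ij}a_ib_j
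 =\frac{e^{-s}Q}{m}+\Os(n^{-3}).
\]
Finally, $p_{\eta'}\le\ind[v'\in[k]]$ and $v'$ is independent of $\eta$, so
\[
 0\le\E_B(p_{\eta'}p_\eta H^\eta)\le\frac1m\sum_{j\in[k]}b_j=\Os(n^{-3}).
\]
By \eqref{deltaH} we also have $|\Delta H|\le p_\eta H^\eta+p_{\eta'}$.
Therefore
\begin{equation}\label{stepH}
 \E_B\Delta H=\frac{\partial_sH-e^{-s}QH}{m}+\Os(n^{-3}),\qquad
 \E_B|\Delta H|=\Os(n^{-2}).
\end{equation}

\medskip\noindent\emph{The factor $g$.}
We have $\Delta z_i=(\ind[v'=i]-\ind[v=i])/n$. So $|\Delta z|\le2/n$, and by
\eqref{ab},
\[
 \E_B\Delta z_i=\frac{b_i-a_i}{n}=\Os(n^{-3}),\qquad
 \E_B|\Delta z|^2\le\frac2{n^2}\sum_{i\in[k]}(a_i+b_i)=\Os(n^{-3}).
\]
The polynomial $Q$ is nonnegative on $\R_+^k$. Hence the first and second
$z$-derivatives of $g$ are $e^{-u\cdot z}\Os(1)$ on the segment from $z$ to
$z+\Delta z$. Taylor's formula gives
$\Delta g=\nabla g\cdot\Delta z+e^{-u\cdot z}\Os(1)|\Delta z|^2$, and so
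\begin{equation}\label{stepg}
 \Delta g=e^{-u\cdot z}\Os(n^{-1}),\qquad
 \E_B\Delta g=e^{-u\cdot z}\Os(n^{-3}).
\end{equation}

\medskip\noindent\emph{The product.}
Note that $0\le H\le1$, $0\le g\le e^{-u\cdot z}$ and
$\partial_sg=-e^{-s}Qg$. By \eqref{stepH}, \eqref{stepg} and \eqref{absorb},
\begin{align*}
 PG_s-G_s&=g\,\E_B\Delta H+H\,\E_B\Delta g+\E_B(\Delta g\,\Delta H)\\
 &=\frac gm\big(\partial_sH-e^{-s}QH\big)+e^{-u\cdot z}\Os(n^{-3})
 =h\,\partial_sG_s+\Ordo(n^{-3}).
\end{align*}
By \eqref{marks} we have $\partial_s^2G_s=e^{-u\cdot z}\Os(1)$, so
$h^2\partial_s^2G_s=\Ordo(n^{-4})$. All these bounds are uniform in $s\ge0$.
Thus Lemma~\ref{lem_sum} applies for every $T$, with
$\varepsilon=\Ordo(n^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fast}]
Let $T_n=\lfloor t\rho n^2/2\rfloor$ and $Z_i=D(W,U_i)$. Since $T_n/m\to t$
and $\rho_n\to\rho$, the $[0,1]$-valued functions $\Phi_{T_n/m,\rho_n}$
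converge uniformly on compact sets to the continuous function
$\Phi_{t,\rho}$. Lemma~\ref{lem_fast} with $T_0=0$ and
Lemma~\ref{lem_initial} give
\[
 \lim_{n\to\infty}\E\Phi(\bS_n(T_n))
 =\E\Phi_{t,\rho}\big(\bX_W^{[k]},Z\big)
 =\E\Phi\big(\bX_{W_t}^{[k]},Z\big).
\]
For the last equality, build both random multigraphs from the same $U_i$,
condition on the $U_i$, and apply \eqref{gf_q} to each pair $i\le j$ with
$\mu=Z_iZ_j/(\rho(1+\ind[i=j]))$. The theorem now follows from
Lemma~\ref{lem_reduce}.
\end{proof}

\section{Proof of Theorem \ref{thm_slow}}\label{sec_slow}

The proof has two parts. In Subsection~\ref{sub_deg} we find the law of the
degrees after order $n^3$ steps. In Subsection~\ref{sub_edge} we apply
Lemma~\ref{lem_fast} to the last $\lfloor n^{5/2}\rfloor$ steps.

\subsection{Evolution of degrees}\label{sub_deg}

\begin{lemma}\label{lem_slow}
If $T_n/(\rho n^3)\to t\in(0,\infty)$, then for every $k$,
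\[
 (D_n(T_n,i))_{i\in[k]}\toind(F_t^{-1}(U_i))_{i\in[k]}.
\]
\end{lemma}

\begin{proof}
Fix $u\in(0,\infty)^k$. We apply Lemma~\ref{lem_sum} with $h=1/(2mn)$ and
\[
 G_s=\prod_{i\in[k]}\psi_{\alpha_n}(s,z_i,u_i)
 =\prod_{i\in[k]}c_i^{-\kappa}e^{-\lambda_iz_i},
\]
where, by \eqref{psi},
\[
 c_i=1+\frac{u_i(1-e^{-\alpha_ns})}{\alpha_n},\qquad
 \lambda_i=\frac{u_ie^{-\alpha_ns}}{c_i}=\frac{\partial_sc_i}{c_i}.
\]
Since $T_nh\to t$, it suffices to consider $s\in[0,t+1]$. There the
$\lambda_i$ lie between two positive constants, uniformly for large $n$. In
particular $G_s\le e^{-\gamma|z|}$ for some fixed $\gamma>0$. From
$\partial_s\lambda_i=-\alpha_n\lambda_i-\lambda_i^2$ we get
\begin{equation}\label{riccati}
 \frac{\partial_sG_s}{G_s}
 =\sum_{i\in[k]}\big((\alpha_nz_i-\kappa)\lambda_i+z_i\lambda_i^2\big),
 \qquad\frac{\partial_s^2G_s}{G_s}=\Os(1).
\end{equation}

Put $\lambda_i=0$ for $i>k$. One step multiplies $G_s$ by
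$e^{\lambda_v/n}e^{-\lambda_{v'}/n}$, and $v,v'$ are independent. Expanding
the exponentials and using \eqref{ab}, we obtain
\begin{align*}
 \frac{PG_s}{G_s}
 &=\Big(1+\sum_{i\in[k]}a_i(e^{\lambda_i/n}-1)\Big)
   \Big(1+\sum_{i\in[k]}b_i(e^{-\lambda_i/n}-1)\Big)\\
 &=1+\sum_{i\in[k]}\Big((a_i-b_i)\frac{\lambda_i}{n}
   +(a_i+b_i)\frac{\lambda_i^2}{2n^2}\Big)+\Os(n^{-4})\\
 &=1+h\sum_{i\in[k]}\big((\alpha_nz_i-\kappa)\lambda_i+z_i\lambda_i^2\big)
   +\Os(n^{-4}).
\end{align*}
By \eqref{riccati} and \eqref{absorb}, Lemma~\ref{lem_sum} applies with
$\varepsilon=\Ordo(n^{-4})$. Thus
\[
 \E\exp\Big(-\sum_{i\in[k]}u_iD_n(T_n,i)\Big)
 =\E\prod_{i\in[k]}\psi_{\alpha_n}\big(T_nh,D_n(0,i),u_i\big)
 +\Ordo(n^{-1}).
\]
The functions $\psi_{\alpha_n}(T_nh,\cdot,u_i)$ are bounded by $1$ and
converge to $\psi_{\kappa/\rho}(t,\cdot,u_i)$ uniformly on compact sets. By
Lemma~\ref{lem_initial}, the right-hand side tends to
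\[
 \prod_{i\in[k]}\int_0^1\psi_{\kappa/\rho}\big(t,D(W,x),u_i\big)\dd x
 =\prod_{i\in[k]}\int_0^\infty e^{-u_iy}\dd F_t(y).
\]
The continuity theorem completes the proof.
\end{proof}

\subsection{Asymptotically Poisson edge multiplicities}\label{sub_edge}

\begin{proof}[Proof of Theorem \ref{thm_slow}]
Let $T_n=\lfloor t\rho n^3\rfloor$, $R_n=\lfloor n^{5/2}\rfloor$ and
$s_n=R_n/m$. For large $n$, Lemma~\ref{lem_fast} gives
\[
 \E\Phi(\bS_n(T_n))=\E\Phi_{s_n,\rho_n}(\bS_n(T_n-R_n))+\Ordo(n^{-1/2}).
\]
Every entry of a sampled matrix $A$ is at most $2m$, and $s_n$ is of order
$\sqrt n$. So, uniformly over all possible samples,
\[
 1\ge H_{s_n}(A)\ge1-2mk^2e^{-s_n}\to1.
\]
The other factor of $\Phi_{s_n,\rho_n}$ is bounded by $1$ and converges to
$e^{-u\cdot z-Q_\rho(z)}$ uniformly on compact sets. By Lemma~\ref{lem_slow},
the vector $(D_n(T_n-R_n,i))_{i\in[k]}$ converges in distribution to
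$Z=(F_t^{-1}(U_i))_{i\in[k]}$. Hence
\[
 \lim_{n\to\infty}\E\Phi(\bS_n(T_n))
 =\E e^{-u\cdot Z-Q_\rho(Z)}
 =\E\Phi\big(\bX_{\hat W_t}^{[k]},Z\big).
\]
The last equality follows by conditioning on the $U_i$ and applying
\eqref{gf_p} to each pair $i\le j$. Lemma~\ref{lem_reduce} now gives the
theorem.
\end{proof}

\end{document}
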